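\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\tP}{\widetilde{\mathbb P}}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Deviation results at all scales for Mandelbrot's multiplicative cascades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $Z_r^n$ be the total mass at height $n\le\infty$ of Mandelbrot's cascade with weight $W$ in the $r$-ary tree, and let $r\to\infty$. Klein, Lagnoux and Petit obtained its moderate, large and very large deviations when $W$ has an exponential tail. We assume that $\log\PP(W\ge w)\sim-cw^\tau$ for an arbitrary $\tau>0$. We find an equivalent of $\log\PP(Z_r^n\ge x)$ for every level $x$ beyond the central limit scale and every height $n$, both being allowed to depend on $r$. There are $\lceil\tau\rceil$ critical scales. Beyond the last one, we also compute the second-order term in the infinite tree. This proves the conjecture of Klein, Lagnoux and Petit on conditional very large deviations, even for all regularly varying log-tails of positive index, and shows that the expansion they propose needs a correction. Finally, we treat weights of lognormal type, and we give a necessary and sufficient condition for the moderate deviation principle.

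\medskip\noindent\textbf{Keywords:} multiplicative cascades; large deviations; Weibull tails; moment bounds; implicit renewal theory.

\medskip\noindent\textbf{AMS MSC 2020:} 60F10; 60G42; 60G57.
\end{abstract}

\tableofcontents

\section{Introduction}

In his work on turbulence, Mandelbrot \cite{Man} built random measures by multiplying independent weights along the branches of a tree. Fix a nonconstant random variable $W\ge0$ with mean $1$ and an integer $r\ge2$. Attach independent copies $W_{i_1,\dots,i_n}$ of $W$ to the vertices of the $r$-ary tree other than the root. The total mass at height $n$ is
\[
Z_r^n:=r^{-n}\sum_{1\le i_1,\dots,i_n\le r}W_{i_1}W_{i_1,i_2}\cdots W_{i_1,\dots,i_n},\qquad Z_r^0:=1 .
\]
This martingale converges to a limit $Z_r^\infty$. For $1\le n\le\infty$,
\begin{equation}\label{eq:rec}
Z_r^n=\frac1r\sum_{i=1}^rW_iZ_{r,i}^{n-1},
\end{equation}
where the $Z^{n-1}_{r,i}$ are independent copies of $Z_r^{n-1}$, independent of the $W_i$.

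When $r$ is fixed, Kahane and Peyri\`ere \cite{KP} proved that, for $p>1$, one has $0<\E[(Z_r^\infty)^p]<\infty$ if and only if $\E[W^p]<r^{p-1}$. Guivarc'h \cite{Gui} showed that, under a nonlattice condition, $\PP(Z^\infty_r\ge x)\sim C_rx^{-\chi(r)}$ as $x\to\infty$, where $\chi(r)>1$ solves
\begin{equation}\label{eq:chi}
\E[W^{\chi(r)}]=r^{\chi(r)-1}.
\end{equation}
See also Goldie \cite{Gol}.

The study of the regime $r\to\infty$ goes back to Liu, Rio and Rouault \cite{LR,LRR}. They obtained large deviation principles at speed $r$, for bounded $W$ in the infinite tree and for $W$ with all exponential moments in finite trees. The most complete results that we know of are due to Klein, Lagnoux and Petit. Write
\[
H(w):=-\log\PP(W\ge w),\qquad\sigma^2:=\Var(W).
\]

\begin{thm}[exponential tails, \cite{KLP}]\label{th:KLP}
Assume that $H(w)/w\to c\in(0,\infty]$, and fix $n\in\N^*\cup\{\infty\}$.
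\begin{enumerate}
\item For $0<\alpha<1/2$, $r^\alpha(Z_r^n-1)$ satisfies a large deviation principle at speed $r^{1-2\alpha}$ with rate function $a^2/(2\sigma^2)$.
\item $Z_r^n$ satisfies a large deviation principle at speed $r$.
\item If $c<\infty$ and $\alpha,a>0$, then $-\log\PP(Z_r^n\ge ar^\alpha)$ is equivalent to $cna^{1/n}r^{1+\alpha/n}$ for $n<\infty$, and to $ce\alpha\,r\log r$ for $n=\infty$.
\end{enumerate}
\end{thm}

Two questions are raised in \cite[Section 2]{KLP}. The first is to find the speed of the very large deviations when $H(w)\sim cw^\tau$ with $\tau>1$. The second concerns the infinite tree with $c<\infty$, where the equivalent in item 3 does not depend on $a$. It is conjectured there that $r^{-\alpha}Z_r^\infty$, conditioned to exceed $\eps>0$, satisfies a large deviation principle at speed $r$. The route suggested is an expansion
\begin{equation}\label{eq:conj}
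\log\PP(r^{-\alpha}Z_r^\infty\approx a)=-ce\alpha\,r\log r+rK(a)+o(r).
\end{equation}

We answer both questions, as parts of a description of the whole right tail for every $\tau>0$ (Theorems \ref{th:main} and \ref{th:second}). The mechanism is the following. At a cost of order $v$, the $j$-th generation can increase the mass in two ways. All its $r^j$ weights may be of order $(v/r^j)^{1/\tau}$. Or a single weight may be of order $v^{1/\tau}$, which multiplies the mass by $v^{1/\tau}/r$. The first way is the better one exactly when $j<\tau$. The largest deviations are therefore produced by a single line of large weights, followed by $\lceil\tau\rceil-1$ complete generations of moderately large weights. For $\tau=1$ this is the single line described in \cite{KLP}.

As in \cite{KLP}, we rely on moment bounds and on a decomposition according to the large terms of a sum, in the tradition of \cite{Nag}. In place of the combinatorial estimates of \cite{KLP}, we apply the inequalities of Lata\l a \cite{Lat} and Hoffmann-J\o rgensen \cite{HJ}. For the second order we use the tilted random walk of implicit renewal theory \cite{Gol,Gui}. We replace the renewal theorem by explicit super- and subsolutions, which give estimates that are uniform in $r$.

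Section \ref{sec:main} contains the statements and Section \ref{sec:mom} the moment bounds. Section \ref{sec:finite} deals with a fixed finite height, Section \ref{sec:all} with arbitrary heights, and Section \ref{sec:inf} with the second order in the infinite tree. Weights of lognormal type are treated in Section \ref{sec:slow}.

\section{Main results}\label{sec:main}

We write $u_r\ll v_r$ when $u_r/v_r\to0$ as $r\to\infty$. Our main assumption is that, for some $c,\tau\in(0,\infty)$,
\begin{equation}\label{eq:H}
H(w)\sim cw^\tau\qquad(w\to\infty).
\end{equation}
Put $\ell:=\lfloor\tau\rfloor$ and, for $k\in\N^*$,
\[
\gamma_k:=\frac1\tau\sum_{j=1}^k(k\wedge\tau-j)_+,\qquad\gamma:=\frac1\tau\sum_{j\ge1}(\tau-j)_+ .
\]
Thus $\gamma_k=k(k-1)/(2\tau)$ for $k\le\tau$, $\gamma_k=\gamma$ for $k\ge\tau$, and $0=\gamma_1<\dots<\gamma_{\lceil\tau\rceil}=\gamma$.

All the rate functions below are defined on $[0,\infty)$. Let $\Lambda(t):=\log\E[e^{tW}]$ and $\Lambda^*(z):=\sup_{t\ge0}[tz-\Lambda(t)]$. For an integer $1\le k\le\tau$, let $B_k$ be the greatest convex minorant of
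\[
f_k(y):=\inf\Bigl\{c\sum_{j<k}w_j^\tau+\Lambda^*(z)\ ;\ w_j\ge0,\ z\ge0,\ w_1\cdots w_{k-1}z\ge y\Bigr\}.
\]
In particular $B_1=\Lambda^*$. Set
\[
B(s):=\begin{cases}\infty\cdot\ind_{s>1}&\text{if }\tau<1,\\ B_\tau(s)&\text{if }\tau\in\N^*,\\ c\ell s^{\tau/\ell}&\text{otherwise.}\end{cases}
\]
Define $I^\ell:=B$ and, for $n>\ell$,
\begin{equation}\label{eq:In}
I^n(a):=\inf\{cw^\tau+I^{n-1}(z)+B(s)\ ;\ w,z,s\ge0,\ wz+s\ge a\}.
\end{equation}
This sequence is nonincreasing, and we call $I^\infty$ its limit. For $\tau=1$, \eqref{eq:In} is the recursion of \cite{KLP}.

\begin{thm}[all heights, all levels]\label{th:main}
Assume \eqref{eq:H}. Let $(n_r)$ be a sequence in $\N^*\cup\{\infty\}$ with limit $n\in\N^*\cup\{\infty\}$, and let $P_r:=\PP(Z_r^{n_r}\ge x_r)$.
\begin{enumerate}
\item \emph{Moderate deviations.} If $x_r=1+d_r$ with $r^{-1/2}\ll d_r\ll1$, then $-\log P_r\sim Q_r(d_r)$, where
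\[
Q_r(d):=\frac{rd^2}{2\sigma^2}\ \text{ if }\tau\ge1,\qquad Q_r(d):=\min_{0\le y\le d}\Bigl[c(ry)^\tau+\frac{r(d-y)^2}{2\sigma^2}\Bigr]\ \text{ if }\tau<1 .
\]
\item \emph{Large deviations.} If $x_r\sim ar^{\gamma_k}$ for some $a>0$ and some integer $1\le k\le n$, then
\[
-\frac{\log P_r}{r^{k\wedge\tau}}\longrightarrow\begin{cases}B_k(a)&\text{if }k<\tau,\\ I^n(a)&\text{if }k\ge\tau.\end{cases}
\]
The limit is finite. It is positive unless $\gamma_k=0$ and $a\le1$.
\item \emph{Very large deviations.} If $x_r\to\infty$ and $|\log(x_r/r^{\gamma_k})|\to\infty$ for every integer $1\le k\le n$, then
\[
-\log P_r\sim\min_{1\le k\le n_r}ck\,r^{k\wedge\tau}\Bigl(\frac{x_r}{r^{\gamma_k}}\Bigr)^{\tau/k}.
\]
\end{enumerate}
\end{thm}

Any sequence $(n_r,x_r)$ with $\sqrt r(x_r-1)\to\infty$ has a subsequence that falls under one of the three items, and the proofs apply along subsequences. So no level and no height is left out. Table \ref{tab} spells out the case of the infinite tree.

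\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
Level $x$&Equivalent of $-\log\PP(Z_r^\infty\ge x)$&Cases in \cite{KLP}\\\hline
$1+d$, \ $r^{-1/2}\ll d\ll1$&$Q_r(d)$&$\tau\ge1$, $d=ar^{-\alpha}$\\
$ar^{\gamma_k}$, \ $k<\tau$&$B_k(a)\,r^k$&$k=1$\\
$ar^\alpha$, \ $\gamma_k<\alpha<\gamma_{k+1}$&$cka^{\tau/k}\,r^{(k+1)/2+\alpha\tau/k}$&none\\
$ar^\gamma$&$I^\infty(a)\,r^\tau$&$\tau=1$\\
$ar^\alpha$, \ $\alpha>\gamma$&$ce\tau(\alpha-\gamma)\,r^\tau\log r$&$\tau=1$\\\hline
\end{tabular}
\caption{Theorem \ref{th:main} in the infinite tree, compared with earlier results.}\label{tab}
\end{table}

The same method gives the optimal hypothesis for item 1 of Theorem \ref{th:KLP}.

\begin{prop}\label{prop:MDP}
Assume only that $\E[W^2]<\infty$. Let $0<\alpha<1/2$ and $n\in\N^*\cup\{\infty\}$. The conclusion of Theorem \ref{th:KLP}, item 1, holds if and only if $H(w)/w^{(1-2\alpha)/(1-\alpha)}\to\infty$.
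\end{prop}

Our second theorem needs only regular variation. In that setting \eqref{eq:chi} has a unique root $\chi(r)>1$ for large $r$, and we put
\[
s_r:=\sup_{x>0}\,x\,\PP(Z_r^\infty\ge x)^{1/\chi(r)} .
\]

\begin{thm}[infinite tree, second order]\label{th:second}
Assume that $H$ is regularly varying with index $\tau\in(0,\infty)$. Then $\chi(r)\sim e\tau H(r)$, and $s_r<\infty$ for large $r$.
\begin{enumerate}
\item If $x_r\gg s_r$, then $\log\PP(Z_r^\infty\ge x_r)=-\chi(r)\log(x_r/s_r)+o(H(r))$.
\item $\log s_r=(\gamma+o(1))\log r$.
\item Assume \eqref{eq:H}, and put $\chi_0:=ce\tau$. Then
\[
K:=\sup_{a>0}\,[\chi_0\log a-I^\infty(a)]=\lim_{a\to\infty}[\chi_0\log a-I^\infty(a)]
\]
is finite, and $s_r\sim e^{K/\chi_0}r^\gamma$. Moreover, uniformly in $y\in[1,\infty)$,
\begin{equation}\label{eq:unif}
\log\PP(Z_r^\infty\ge r^\gamma y)=-\chi(r)\log y+r^\tau\bigl[\chi_0\log y-I^\infty(y)\bigr]+o(r^\tau).
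\end{equation}
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:conj}
Assume that $H$ is regularly varying with index $\tau\in(0,\infty)$, and let $\alpha>\gamma$ and $\eps>0$. The law of $r^{-\alpha}Z_r^\infty$ given $\{r^{-\alpha}Z_r^\infty\ge\eps\}$ satisfies a large deviation principle on $[\eps,\infty)$ at speed $H(r)$, with rate function $e\tau\log(a/\eps)$. Under \eqref{eq:H}, for $a>0$,
\begin{equation}\label{eq:exp}
\log\PP(Z_r^\infty\ge ar^\alpha)=-(\alpha-\gamma)\chi(r)\log r+(K-ce\tau\log a)\,r^\tau+o(r^\tau).
\end{equation}
\end{cor}

\begin{remark}\leavevmode
\begin{enumerate}
\item For $\tau=1$ one has $\gamma=0$, and Corollary \ref{cor:conj} proves the conjecture of \cite{KLP}. By \eqref{eq:exp}, the expansion \eqref{eq:conj} holds if and only if $(\chi(r)-cer)(\log r)/r$ has a finite limit. This is so for gamma laws, but not for all laws with $H(w)\sim cw$ (Section \ref{sec:cor}).
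\item Letting $y\to\infty$ in \eqref{eq:unif} gives the size of Guivarc'h's constant: $\log C_r=\gamma\chi(r)\log r+Kr^\tau+o(r^\tau)$.
\end{enumerate}
\end{remark}

The last result concerns the index $\tau=0$. For $n\in\N^*\cup\{\infty\}$ and $x>0$, let
\[
L_r^n(x):=\inf\Bigl\{\sum_{j=1}^kH(rw_j)\ ;\ k\in\N^*,\ k\le n,\ w_j\ge1,\ w_1\cdots w_k\ge x\Bigr\}.
\]

\begin{thm}[lognormal-type tails]\label{th:slow}
Assume that $H$ is slowly varying and that $H(w)/\log w\to\infty$. For every $x_0>1$, one has $-\log\PP(Z_r^n\ge x)\sim L_r^n(x)$, uniformly in $x\ge x_0$ and $n\in\N^*\cup\{\infty\}$.
\end{thm}

If $\log W$ is Gaussian with variance $\varsigma^2$, this equivalent is $\min_{k\le n}(k\log r+\log x)^2/(2k\varsigma^2)$. We do not treat polynomial tails or rapidly varying $H$, except through Proposition \ref{prop:MDP}.

\section{Upper bounds for the moments}\label{sec:mom}

We now drop the index $r$ and write $Z:=Z^\infty$ and $\Delta^n:=Z^n-Z^{n-1}$. Let $A:=W/r$, taken independent of the $Z^n$, and let $\mu(p):=r\E[A^p]$. Neither the constants $C$ nor the thresholds implicit in ``$r$ large'' depend on the height, the level or the order of the moment, unless these have been fixed. Given $\tau$, put
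\[
b_k(v):=\prod_{j=1}^k\Bigl(\frac v{r^{j\wedge\tau}}\Bigr)^{1/\tau}=r^{\gamma_k}\Bigl(\frac v{r^{k\wedge\tau}}\Bigr)^{k/\tau},\qquad b_0(v):=1 .
\]

\subsection{Elementary inequalities}

Items 2 and 3 below are Hoffmann-J\o rgensen's inequalities \cite{HJ}. We include the short proofs.

\begin{lem}\label{lem:el}
Assume that $\E[W^2]<\infty$, and let $\eps,\theta\in(0,1)$.
\begin{enumerate}
\item For $r$ large, $0\le k\le n\le\infty$ and $x>0$, one has $\PP(Z^n\ge(1-\eps)x)\ge\frac12\PP(Z^k\ge x)$.
\item For $1\le n\le\infty$ and $0<2y<x$,
\[
\PP(Z^n\ge x)\le r\PP(AZ^{n-1}\ge x-2y)+\PP(Z^n\ge y)^2 .
\]
\item For $1\le n\le\infty$ and $p\ge1$ such that $\|Z^n\|_p<\infty$,
\[
\|Z^n\|_p\le(1+\eps)\mu(p)^{1/p}\|Z^{n-1}\|_p+C_{\eps,\theta}\|Z^n\|_{\theta p}.
\]
\item For $k\in\N$ and $v>0$,
\[
-\log\PP(Z^k\ge b_k(v))\le\sum_{j=1}^{k\wedge\ell}r^jH\bigl((v/r^j)^{1/\tau}\bigr)+(k-\ell)_+H(v^{1/\tau}).
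\]
\end{enumerate}
\end{lem}

\begin{proof}
1. Since $\E[(\Delta^j)^2]=\sigma^2\E[W^2]^{j-1}r^{-j}$, we have $\sup_n\Var(Z^n)=O(1/r)$. Given the first $k$ generations, $Z^n$ is a linear combination of independent copies of $Z^{n-k}$, with nonnegative coefficients summing to $Z^k$. Apply Chebyshev's inequality conditionally.

2. Suppose that $Z^n\ge x$ and that all the terms of \eqref{eq:rec} are less than $x-2y$. The first partial sum that reaches $y$ is then less than $x-y$, so the remaining terms add up to at least $y$. Conclude by independence.

3. Take $y=\lambda x$ in item 2, with $\lambda$ small, and integrate against $px^{p-1}dx$. Put $y_0:=\lambda^{-2/\theta}\|Z^n\|_{\theta p}$, so that $\PP(Z^n\ge y_0)\le\lambda^{2p}$. We get
\[
\|Z^n\|_p^p\le(1-2\lambda)^{-p}\mu(p)\|Z^{n-1}\|_p^p+\lambda^{-p}\bigl(y_0^p+\lambda^{2p}\|Z^n\|_p^p\bigr).
\]
Take $p$-th roots and absorb the last term.

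4. Require the weights along one line of length $(k-\ell)_+$ to be at least $v^{1/\tau}$. Below the end of this line, require the $r^j$ weights of generation $j\le k\wedge\ell$ to be at least $(v/r^j)^{1/\tau}$. Then $Z^k\ge b_k(v)$.
\end{proof}

\subsection{Moments of the increments}

Put
\[
\delta:=\frac1{2\lceil\tau\rceil},\qquad\phi(u):=\max(u^\delta,u^{1/\tau}),\qquad\Phi_n(p):=\prod_{j=1}^n\phi\Bigl(\frac p{r^{j\wedge\tau}}\Bigr).
\]
The function $\phi$ is increasing and submultiplicative, and $\Phi_n(p)=b_n(p)$ when $p\ge r^{n\wedge\tau}$. Given $\eps>0$ and $p$, let $\widehat W:=W\ind_{W\le\eps p^{1/\tau}}$ and
\[
\widehat\Delta^1:=\frac1r\sum_i\bigl(\widehat W_i-\E[\widehat W]\bigr),\qquad\widehat\Delta^n:=\frac1r\sum_i\widehat W_i\Delta_i^{n-1}\quad(n\ge2).
\]

\begin{prop}\label{prop:inc}
Assume that $\liminf H(w)/w^\tau>0$. There are $C,\theta>0$ such that, for $r$ large, $n\in\N^*$, $p\ge2$ and $\eps>0$:
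\begin{enumerate}
\item $\|\Delta^n\|_p\le C^n\Phi_n(p)$;
\item if $p\le r$, then $\|\Delta^n\|_p\le C^n(\sqrt{p/r}+p^{1/\tau}/r)^n$;
\item if $n>\tau$ and $p\ge r^\tau$, then $\|\widehat\Delta^n\|_p\le C^n\eps^\theta\Phi_n(p)$.
\end{enumerate}
\end{prop}

\begin{proof}
The assumption gives $\|W\|_q\le Cq^{1/\tau}$ for $q\ge1$. Let $q_0:=\max(2,p/r)$. By \cite[Corollary 2]{Lat} and symmetrization, centered i.i.d.\ variables satisfy, with a universal constant,
\begin{equation}\label{eq:Lat}
\Bigl\|\frac1r\sum_{i=1}^rX_i\Bigr\|_p\le C\sup_{q_0\le q\le p}\frac p{rq}\Bigl(\frac rp\Bigr)^{1/q}\|X_1\|_q .
\end{equation}
We have $\Delta^1=r^{-1}\sum_i(W_i-1)$ and $\Delta^n=r^{-1}\sum_iW_i\Delta_i^{n-1}$ for $n\ge2$. So item 1 follows by induction if
\[
T_n(q):=\frac p{rq}\max\Bigl(1,\frac rp\Bigr)^{1/q}q^{1/\tau}\Phi_{n-1}(q)
\]
is at most $C\Phi_n(p)$ on $[q_0,p]$. As $\log T_n$ is a convex function of $\log q$, it suffices to check the endpoints. On the way we show that, for some $\beta>0$,
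\begin{equation}\label{eq:gain}
T_n(q_0)\le Cr^{-\beta}\Phi_n(p)\qquad\text{if }n>\tau\text{ and }p\ge r^\tau .
\end{equation}

\emph{The endpoint $q=p$} --- If $p\ge\log r$, then $T_1(p)\le ep^{1/\tau}/r$. If $p\le\log r$, then $T_1(p)\le r^{1/p-1}p^{1/\tau}\le Cr^{-1/2}$, as one sees by treating $p\le4$ and $p>4$ separately. Since $\delta\tau\le1/2$, both bounds are at most $C\phi(p/r^\tau)$. Hence $T_n(p)=T_1(p)\Phi_{n-1}(p)\le C\Phi_n(p)$.

\emph{The endpoint $q_0=p/r\ge2$} --- Here
\[
T_n(q_0)=\prod_{j=1}^n\phi\bigl(p/r^{1+(j-1)\wedge\tau}\bigr)\le\Phi_n(p).
\]
If $n>\tau$, the exponent of $r$ in the last factor is at least $\ell+1$, and we gain a factor $r^{-\delta(\ell+1-\tau)}$.

\emph{The endpoint $q_0=2$, $p\le2r$} --- Here $T_n(2)\le C\sqrt{p/r}\,\Phi_{n-1}(2)$. With $k:=n\wedge\lceil\tau\rceil$ and $r$ large,
\[
\frac{\Phi_n(p)}{\Phi_{n-1}(2)}\ge\Bigl(\frac p2\Bigr)^{\delta(n-1)}\Bigl(\frac p{r^{n\wedge\tau}}\Bigr)^\delta\ge\Bigl(\frac p{2r}\Bigr)^{\delta k}\ge\Bigl(\frac p{2r}\Bigr)^{1/2},
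\]
so $T_n(2)\le C\Phi_n(p)$. Suppose also that $n>\tau$ and $p\ge r^\tau$. If $n\ge2$, then $T_n(2)\le Cr^{-\delta\tau}$ while $\Phi_n(p)\ge1$. If $n=1$, then $\tau<1$ and $T_1(2)\le Cr^{(\tau-1)/2}\Phi_1(p)$. This proves item 1 and \eqref{eq:gain}.

For $p\le r$, the endpoint bounds give $\sup_qT_1(q)\le C(\sqrt{p/r}+p^{1/\tau}/r)$. Item 2 follows from \eqref{eq:Lat} and $\|\Delta^{n-1}\|_q\le\|\Delta^{n-1}\|_p$.

For item 3, let $\theta:=\min(1,\beta\tau)$. Then
\[
\|\widehat W\|_q\le\|W\|_q^{1-\theta}(\eps p^{1/\tau})^\theta\le C\eps^\theta(p/q)^{\theta/\tau}q^{1/\tau}.
\]
The logarithm of $(p/q)^{\theta/\tau}T_n(q)$ is again convex in $\log q$. By \eqref{eq:gain} and $p/q_0\le r$, this function is at most $C\Phi_n(p)$ at both endpoints. Conclude with \eqref{eq:Lat} and item 1.
\end{proof}

By submultiplicativity, $\Phi_i(ur^{k\wedge\tau})\le\phi(u)^ir^{\gamma_k}$. Hence, for $k\in\N^*$, $0\le j\le n\le\infty$ and $p=ur^{k\wedge\tau}\ge2$,
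\begin{equation}\label{eq:crude}
\|Z^n-Z^j\|_p\le r^{\gamma_k}\sum_{i=j+1}^n(C\phi(u))^i .
\end{equation}

\subsection{Higher moments}

We use the uniform convergence theorem and Potter's bounds for regularly varying functions \cite[Section 1.5]{BGT}.

\begin{lem}\label{lem:W}
If $H$ is regularly varying with index $\tau\in(0,\infty)$, then $\chi=\chi(r)\sim e\tau H(r)$ and
\begin{equation}\label{eq:mu}
\frac1\chi\log\mu(u\chi)\longrightarrow\frac u\tau\log u\qquad(u>0).
\end{equation}
Under \eqref{eq:H}, $\|W\|_p\sim(p/\chi_0)^{1/\tau}$ as $p\to\infty$.
\end{lem}

\begin{proof}
Let $p=uH(s)$ with $s\to\infty$. We claim that
\[
\frac1{H(s)}\log\E[(W/s)^p]\longrightarrow\max_{w>0}\,[u\log w-w^\tau]=\frac u\tau\log\frac u{e\tau}.
\]
The lower bound follows from $\E[(W/s)^p]\ge w^pe^{-H(sw)}$. For the upper bound, write the expectation as $\int_0^\infty pw^{p-1}e^{-H(sw)}dw$. The range $w\le w_0$ contributes at most $w_0^p$, which is negligible for small $w_0$. On compact subsets of $(0,\infty)$, $H(sw)/H(s)\to w^\tau$ uniformly. Large values of $w$ are negligible because $H(sw)\ge\frac12w^{\tau/2}H(s)$ for $w\ge1$.

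By convexity, the convergence is locally uniform in $u$. Taking $s=r$ gives the first two statements, since $\mu$ is strictly convex, $\mu(1)=1$ and $\log r\ll H(r)$. Taking $s=(p/\chi_0)^{1/\tau}$ gives the last one.
\end{proof}

\begin{prop}\label{prop:sharp}
Assume \eqref{eq:H} and let $\eps\in(0,1)$. For $r$ large, $M\ge1$, $n\le\infty$ and $p=(1-\eps)\chi_0(rM)^\tau$,
\[
\|Z^n\|_p\le C_\eps\,r^\gamma M^n\qquad(\text{with }1^\infty:=1).
\]
\end{prop}

\begin{proof}
By Fatou's lemma we may take $n$ finite. Choose $\theta\in(0,1)$ with $C\phi(\theta\chi_0)\le1/2$, where $C$ is the constant in \eqref{eq:crude}. Then $\|Z^n\|_{\theta p}\le2r^\gamma M^n$. By Lemma \ref{lem:W}, $\mu(p)^{1/p}\sim(1-\eps)^{1/\tau}M$ uniformly in $M$. So Lemma \ref{lem:el}, item 3, shows that $a_n:=\|Z^n\|_p/(r^\gamma M^n)$ satisfies $a_n\le\lambda a_{n-1}+C'$, with $\lambda<1$ and $C'$ independent of $r$, $M$ and $n$. Since $a_0\le1$, the claim follows.
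\end{proof}

\section{Finite tree}\label{sec:finite}

In this section \eqref{eq:H} holds and the height is fixed. For $c'<c$, put $C_0:=\log\E[e^{c'W^\tau}]<\infty$. Every measurable function $f$ then satisfies
\begin{equation}\label{eq:sup}
\log\E[e^{f(W)}]\le C_0+\sup_{w\ge0}\,[f(w)-c'w^\tau].
\end{equation}

\subsection{About the functions \texorpdfstring{$B_k$ and $I^n$}{Bk and In}}

\begin{lem}\label{lem:rate}\leavevmode
\begin{enumerate}
\item For $1\le k\le\tau$, $B_k$ is finite and nondecreasing, and $B_k(a)\ge c'ka^{\tau/k}-C_0$.
\item The functions $I^n$ are nondecreasing, vanish at $0$, and are nonincreasing in $n$. For finite $n$, they tend to infinity at infinity.
\item For $\ell\le n<\infty$, the function $g^n(y):=\inf\{cw^\tau+I^n(z)\,;\,wz\ge y\}$ is subadditive.
\item For $\max(1,\ell)\le n\le\infty$, $I^n$ is finite and continuous on $(0,\infty)$.
\end{enumerate}
\end{lem}

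\begin{proof}
1. Since $\Lambda^*\le H$, $B_k$ is finite. It is nonnegative, convex and vanishes at $0$, so it is nondecreasing. Applying \eqref{eq:sup} to $f(w)=c'\tau z^{\tau-1}w$ gives $\Lambda^*(z)\ge c'z^\tau-C_0$. By the arithmetic--geometric mean inequality, $f_k(y)\ge c'ky^{\tau/k}-C_0$, and the right side is convex.

2. Taking $w=z=0$ gives $I^{\ell+1}\le I^\ell$. The rest follows by induction.

3. Let $m:=\lceil\tau\rceil-1$. We claim that
\begin{equation}\label{eq:scal}
I^n(\lambda^ma)\le\lambda^\tau I^n(a)\qquad(\lambda\ge1).
\end{equation}
For $n=\ell$, this is clear unless $\tau\ge2$ is an integer. In that case, multiplying each $w_j$ by $\lambda$ gives the inequality for $f_\tau$, and it passes to the convex minorant. For $n>\ell$, multiply $z$ and $s$ by $\lambda^m$ in \eqref{eq:In} and use induction. Now \eqref{eq:scal} gives $g^n(\lambda^{m+1}y)\le\lambda^\tau g^n(y)\le\lambda^{m+1}g^n(y)$. So $g^n(y)/y$ is nonincreasing, which implies subadditivity.

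4. If $\tau>1$, then $I^n\le B<\infty$, and continuity follows from \eqref{eq:scal} and monotonicity. If $\tau\le1$ and $n>\ell$, we may take $z\ge1$ in \eqref{eq:In}, because $I^{n-1}(1)=0$. Replacing $w$ by $w+t$ gives $I^n(a+t)\le I^n(a)+ct^\tau$, and this passes to $I^\infty$. In the remaining case $\tau=n=1$, $I^1=\Lambda^*$ is finite and convex.
\end{proof}

\subsection{The first generations}

\begin{prop}\label{prop:bulk}
Let $1\le k\le\tau$ and $a>0$.
\begin{enumerate}
\item $-r^{-k}\log\PP(Z^k\ge ar^{\gamma_k})\to B_k(a)$.
\item If $v\gg r^k$, then $-v^{-1}\log\PP(Z^k\ge ab_k(v))\to cka^{\tau/k}$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Upper bounds} --- Let $\Lambda_k(t):=\log\E[e^{tZ^k}]$. By \eqref{eq:rec}, $\Lambda_k(t)=r\log\E[\exp\Lambda_{k-1}(tW/r)]$. Applying \eqref{eq:sup} $k-1$ times, we get
\[
\Lambda_k(t)\le kC_0r^{k-1}+\sup_{w_j\ge0}\Bigl[r^k\Lambda\Bigl(\frac{tw_1\cdots w_{k-1}}{r^k}\Bigr)-c'\sum_{j<k}r^jw_j^\tau\Bigr].
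\]
Take $t=\theta r^{k-\gamma_k}$ with $\theta\ge0$, and replace $w_j$ by $r^{(k-j)/\tau}w_j$. By Fenchel duality, $\Lambda(u)\le\sup_{z\ge0}[uz-\Lambda^*(z)]$ for $u\ge0$. Hence
\[
\Lambda_k(\theta r^{k-\gamma_k})\le kC_0r^{k-1}+r^k\sup_{y\ge0}\,[\theta y-(c'/c)B_k(y)].
\]
Choose for $\theta$ a subgradient of $(c'/c)B_k$ at $a$. Chernoff's bound gives, for all $r$ and all $a>0$,
\[
\log\PP(Z^k\ge ar^{\gamma_k})\le kC_0r^{k-1}-(c'/c)\,r^kB_k(a).
\]
Letting $c'\to c$ gives the upper bound in item 1. For item 2, replace $a$ by $a(v/r^k)^{k/\tau}$ and use Lemma \ref{lem:rate}, item 1.

\emph{Lower bounds} --- For item 2, apply Lemma \ref{lem:el}, item 4, to $a^{\tau/k}v$. For item 1, the case $k=1$ is Cram\'er's theorem \cite[Corollary 2.2.19]{DZ}, so let $k\ge2$. Take $w_1\cdots w_{k-1}z\ge y$, and consider the first child of the root together with its descendants. For each $j<k$, require its $r^{j-1}$ weights of generation $j$ to be at least $w_jr^{(k-j)/\tau}$. Require also that the mean of its $r^{k-1}$ weights of generation $k$ be at least $z$. Then $W_1Z_1^{k-1}\ge yr^{\gamma_k}$. By \eqref{eq:H} and Cram\'er's theorem,
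\[
\liminf r^{1-k}\log\PP(W_1Z_1^{k-1}\ge yr^{\gamma_k})\ge-f_k(y).
\]
Let $\lambda y+(1-\lambda)y'=a$ with $y\ge y'\ge0$ and $\lambda\in[0,1]$. Impose the above event with $y$ on $\lceil\lambda r\rceil$ children, and with $y'$ on the others. This gives the lower bound $-\lambda f_k(y)-(1-\lambda)f_k(y')$, whose supremum is $-B_k(a)$.
\end{proof}

\subsection{The deeper generations}

\begin{prop}\label{prop:deep}
Let $\max(1,\ell)\le n<\infty$ and $a>0$.
\begin{enumerate}
\item $-r^{-\tau}\log\PP(Z^n\ge ar^\gamma)\to I^n(a)$.
\item If $v\gg r^\tau$, then $-v^{-1}\log\PP(Z^n\ge ab_n(v))\to cna^{\tau/n}$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Upper bounds} --- We treat the two items together. In item 1, let $v:=r^\tau$, so that $b_n(v)=r^\gamma$, and put $J^n:=I^n$ and $\widetilde B:=B$. In item 2, put $J^n(a):=cna^{\tau/n}$ for $n\ge1$, $J^0(a):=\infty\cdot\ind_{a>1}$, and $\widetilde B(s):=\infty\cdot\ind_{s>0}$. We prove by induction on $n\ge\ell$ that
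\[
\limsup v^{-1}\log\PP(Z^n\ge ab_n(v))\le-J^n(a).
\]
The case $n=\ell$ is trivial if $\ell=0$, and follows from Proposition \ref{prop:bulk} otherwise.

Let $n>\ell$, so that $n>\tau$, and write $b:=b_n(v)$. The function $g(y):=\inf\{cw^\tau+J^{n-1}(z)\,;\,wz\ge y\}$ is subadditive. Indeed it is $g^{n-1}$ in item 1, and $cny^{\tau/n}$ in item 2. In both cases,
\[
J^n(a)=\inf\{g(y)+\widetilde B(s)\ ;\ y+s\ge a\}.
\]
Moreover, $Z^\ell/b$ satisfies the tail upper bound at speed $v$ with rate $\widetilde B$. In item 2 this is because $b_\ell(v)\ll b$.

Put $w_i:=W_i/v^{1/\tau}$, $U_i:=Z_i^{n-1}/b_{n-1}(v)$ and $\mathcal S:=\{i\,;\,w_i>\eps\}$. With $\widehat W$ and $\widehat\Delta^j$ defined for $p=v$,
\[
\frac{Z^n}b=\sum_{i\in\mathcal S}w_iU_i+\frac Tb+\frac1b\sum_{j=\ell+1}^n\widehat\Delta^j .
\]
Here $T:=r^{-1}\sum_{i\notin\mathcal S}W_iZ_i^{\ell-1}$ if $\ell\ge1$, and $T:=\E[\widehat W]\le1$ if $\ell=0$. By Proposition \ref{prop:inc}, item 3, the last term has $L^v$ norm at most $C\eps^\theta$. Also $\PP(|\mathcal S|>N)\le(re^{-H(\eps v^{1/\tau})})^N$.

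For a deterministic set $S$, the sum $r^{-1}\sum_{i\notin S}W_iZ_i^{\ell-1}$ is independent of $(w_i,U_i)_{i\in S}$ and is at most $Z^\ell$. Sum over the possible values of $\mathcal S$. For $\eta\in(0,a/2)$, with $\widetilde Z^\ell$ an independent copy of $Z^\ell$, we obtain
\[
\PP(Z^n\ge ab)\le\Bigl(\frac{C\eps^\theta}\eta\Bigr)^v+\bigl(re^{-H(\eps v^{1/\tau})}\bigr)^N+\sum_{q=0}^Nr^q\,\PP\Bigl(\sum_{i\le q}w_iU_i+\frac{\widetilde Z^\ell}b\ge a-\eta\Bigr).
\]
By Lemma \ref{lem:contr}, the induction hypothesis and the subadditivity of $g$, each probability in the last sum has rate at least $J^n(a-2\eta)$. Since $\log r\ll v$,
\[
\limsup v^{-1}\log\PP(Z^n\ge ab)\le-\min\bigl\{\log(\eta/(C\eps^\theta)),\ Nc\eps^\tau,\ J^n(a-2\eta)\bigr\}.
\]
Let $N\to\infty$, then $\eps\to0$, then $\eta\to0$, using the continuity of $J^n$.

\emph{Lower bounds} --- Item 2 follows from Lemma \ref{lem:el}, item 4. For item 1, by continuity it suffices to show by induction on $n\ge\ell$ that
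\[
\liminf r^{-\tau}\log\PP(Z^n\ge ar^\gamma)\ge-I^n(a')\qquad(0<a<a').
\]
The case $n=\ell$ is settled as above. Let $n>\ell$, $wz+s\ge a'$ and $\lambda:=a/a'$. Put $T':=r^{-1}\sum_{i\ge2}W_iZ_i^{n-1}$. Then
\[
\PP(Z^n\ge ar^\gamma)\ge\PP(W\ge rw)\,\PP(Z^{n-1}\ge\lambda zr^\gamma)\,\PP(T'\ge\lambda sr^\gamma).
\]
One of the terms in \eqref{eq:rec} is the smallest, so $\PP(T'\ge(1-1/r)x)\ge r^{-1}\PP(Z^n\ge x)$ by symmetry. By Lemma \ref{lem:el}, item 1, the last factor above is thus at least $(2r)^{-1}\PP(Z^\ell\ge\sqrt\lambda\,sr^\gamma)$ for $r$ large. This gives the lower bound $-cw^\tau-I^{n-1}(z)-B(s)$. Optimize over $(w,z,s)$.
\end{proof}

\section{Trees of arbitrary height}\label{sec:all}

\subsection{Proof of Theorem \ref{th:main}, item 1, and of Proposition \ref{prop:MDP} (moderate deviations)}

Suppose that $\liminf H(w)/w^{\tau'}>0$ for some $\tau'\in(0,1]$. Let $r^{-1/2}\ll d\ll1$ and $v:=\min(rd^2,(rd)^{\tau'})$. Then $v\to\infty$, $v\le r$ and $\sqrt{v/r}+v^{1/\tau'}/r\le2d$. By Proposition \ref{prop:inc}, item 2, $\|Z^n-Z^1\|_v\le Cd^2$ for $1\le n\le\infty$. Hence, for every $\eps>0$,
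\begin{equation}\label{eq:equiv1}
v^{-1}\log\sup_{n\ge1}\PP(|Z^n-Z^1|>\eps d)\longrightarrow-\infty .
\end{equation}

For Theorem \ref{th:main}, take $\tau'=\tau\wedge1$. Then $Q_r(d)$ is of order $v$, and $Q_r(d)\le Q_r(\lambda d)\le\lambda^2Q_r(d)$ for $\lambda\ge1$. So \eqref{eq:equiv1} reduces item 1 to the statement $-\log\PP(Z^1\ge1+d)\sim Q_r(d)$ about i.i.d.\ sums. For $\tau\ge1$, this is \cite[Theorem 3.7.1]{DZ}. For $\tau<1$, it is \cite[Theorems 1--3]{BKLP}, which cover the three ranges where $rd/r^{1/(2-\tau)}$ tends to $0$, tends to $\infty$, or is constant.

For Proposition \ref{prop:MDP}, take $\tau'=(1-2\alpha)/(1-\alpha)$ and $d=r^{-\alpha}$, so that $v=r^{1-2\alpha}$. If $H(w)/w^{\tau'}\to\infty$, then $v^{-1}\log(r\PP(|W-1|>rd))\to-\infty$. This is the condition of Eichelsbacher and L\"owe \cite{EL} for the moderate deviation principle for $Z^1$. By \eqref{eq:equiv1} and \cite[Theorem 4.2.13]{DZ}, the principle transfers to $Z^n$.

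Conversely, by Chebyshev's inequality, the events $\{Z_1^{n-1}\ge1/2\}$ and $\{r^{-1}\sum_{i\ge2}W_iZ_i^{n-1}\ge1-d\}$ have probability tending to $1$. So, for $a>0$ and $r$ large,
\[
\PP(Z^n\ge1+ad)\ge\tfrac12\PP(W\ge(2a+2)r^{1-\alpha}).
\]
If the principle holds, then $\liminf H(w)/w^{\tau'}\ge a^2/(2\sigma^2(2a+2)^{\tau'})$, by monotonicity of $H$. Let $a\to\infty$. \qed

\subsection{Proof of Theorem \ref{th:main}, item 2 (large deviations)}

Let $1\le k<\tau$ and $r^k\le v\ll r^{(k+1)\wedge\tau}$. For $j>k$, we have $\Phi_j(v)\le b_k(v)\,\phi(v/r^{(k+1)\wedge\tau})^{j-k}$. Proposition \ref{prop:inc}, item 1, gives $\sup_{n\ge k}\|Z^n-Z^k\|_v\ll b_k(v)$. Hence, for every $\eps>0$,
\begin{equation}\label{eq:equiv2}
v^{-1}\log\sup_{n\ge k}\PP(|Z^n-Z^k|>\eps b_k(v))\longrightarrow-\infty .
\end{equation}

The rate functions are continuous, so we may take $x_r=ar^{\gamma_k}$. The case $k<\tau$ follows from \eqref{eq:equiv2} with $v=r^k$ and from Proposition \ref{prop:bulk}. The case $\tau\le k\le n<\infty$ is Proposition \ref{prop:deep}.

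Let $k\ge\tau$ and $n=\infty$. By Lemma \ref{lem:el}, item 1, and Proposition \ref{prop:deep}, $\liminf r^{-\tau}\log P_r\ge-I^j(a)$ for each $j\ge\tau$. This gives the lower bound. Next, fix $u>0$ with $C\phi(u)\le1/2$ in \eqref{eq:crude}. Then $\|Z^{n_r}-Z^j\|_{ur^\tau}\le2^{-j}r^\gamma$, whence
\[
\limsup r^{-\tau}\log P_r\le-\min\{I^j(a-\eps),\ u\log(2^j\eps)\}.
\]
Let $j\to\infty$ and then $\eps\to0$.

Finally, positivity follows from Markov's inequality and \eqref{eq:crude}, with $j=0$ and $u$ small. \qed

\subsection{Proof of Theorem \ref{th:main}, item 3 (very large deviations)}

Define $v_j$ by $b_j(v_j)=x_r$. We must show that $-\log P_r\sim\min_{j\le n_r}cjv_j$. Passing to a subsequence, assume that each ratio $x_r/r^{\gamma_j}$ with $j\le n$ tends to $0$ or to $\infty$. Let $k$ be the supremum of those $j\le n$ for which it tends to $\infty$.

\emph{The case $k<\infty$} --- Let $v:=v_k\gg r^{k\wedge\tau}$. If $k=n$, then $-\log P_r\sim ckv$ by item 2 of Proposition \ref{prop:bulk} or of Proposition \ref{prop:deep}. If $k<n$, then $k<\tau$, and $v\ll r^{(k+1)\wedge\tau}$ because $b_k(r^{(k+1)\wedge\tau})=r^{\gamma_{k+1}}$. The same equivalent then follows from \eqref{eq:equiv2} and Proposition \ref{prop:bulk}.

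For every fixed $R$, the factors $(Rv/r^{j\wedge\tau})^{1/\tau}$ tend to $\infty$ for $j\le k$, and to $0$ uniformly for $k<j\le n_r$. So, for $r$ large, $b_j(Rv)\le x_r$, that is $v_j\ge Rv$, for all $j\le n_r$ other than $k$. Thus the minimum is attained at $k$.

\emph{The case $k=\infty$} --- Now $n_r\to\infty$ and $y:=x_r/r^\gamma\to\infty$. Since $b_j(r^\tau)\le r^\gamma$, we have $v_j\ge r^\tau y^{\tau/j}$, with equality for $j\ge\tau$. The function $s\mapsto sy^{\tau/s}$ attains its minimum over $(0,n_r]$ at $t:=\min(n_r,\tau\log y)$, and $t\to\infty$. With $j:=\lfloor t\rfloor$, we have $jy^{\tau/j}\sim ty^{\tau/t}$. So it remains to prove that $-\log P_r\sim cr^\tau ty^{\tau/t}$.

Apply Lemma \ref{lem:el}, item 4, at height $j$ with $v:=r^\tau(2y)^{\tau/j}$, so that $b_j(v)=2x_r$. The first sum there is $O(v)$. Together with item 1 of that lemma, this gives
\[
-\log P_r\le(1+o(1))cjv\sim cr^\tau ty^{\tau/t}.
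\]
Conversely, let $M:=y^{1/t}e^{-1/\tau}\ge1$. Whichever value $t$ takes, $y/M^{n_r}=e^{t/\tau}$. Markov's inequality and Proposition \ref{prop:sharp} give
\[
-\log P_r\ge(1-\eps)\chi_0(rM)^\tau\Bigl(\frac t\tau-\log C_\eps\Bigr)\sim(1-\eps)\,cr^\tau ty^{\tau/t}.
\]
Let $\eps\to0$. \qed

\section{Infinite tree}\label{sec:inf}

In this section $H$ is regularly varying with index $\tau\in(0,\infty)$, and $\chi=\chi(r)$.

\subsection{The tilted law}

Since $\mu(\chi)=1$, the formula $\tE[f(\xi)]:=r\E[A^\chi f(\log A);A>0]$ defines the law of a real random variable $\xi$. Its mean $\mu'(\chi)$ is positive, by strict convexity of $\mu$. By \eqref{eq:mu}, for $u>-1$,
\[
\chi^{-1}\log\tE[e^{u\chi\xi}]\longrightarrow\tau^{-1}(1+u)\log(1+u),
\]
and the limit has derivative $1/\tau$ at $0$. Put $\zeta:=1/(2\tau)$. Chernoff's bound with small $|u|$ gives $\kappa>0$ such that, for $r$ large,
\begin{equation}\label{eq:tilt}
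\tP(\xi<\zeta)\le e^{-\kappa\chi},\qquad\tE[e^\xi;\xi>2/\tau]\longrightarrow0 .
\end{equation}

Let $\nu:=\|Z\|_{0.9\chi}\ge1$, which is finite by \cite{KP}. For $n\le\infty$, put
\[
F^n(t):=\PP(Z^n\ge\nu e^t),\qquad G^n(t):=e^{\chi t}F^n(t).
\]
We omit the superscript when $n=\infty$, and we let $\Gamma:=\sup_tG(t)$. Thus $s_r=\nu\Gamma^{1/\chi}$. Since $\|Z^n\|_{0.9\chi}\le\nu$, and by the definition of $\xi$,
\begin{equation}\label{eq:FG}
F^n(t)\le e^{-0.9\chi t},\qquad re^{\chi t}\,\PP(AZ^n\ge\nu e^t)=\tE[G^n(t-\xi)].
\end{equation}

\subsection{Proof of Theorem \ref{th:second}, item 1 (second order)}

We first show that $G$ nearly attains its supremum in a bounded range, and then that it stays near this supremum forever.

\begin{prop}[Upper bound]\label{prop:up}
For $\eps\in(0,1/4)$, there is $t_0$ with the following property. For $r$ large, $1/20<\Gamma<\infty$, and $G(t^*)\ge e^{-3\eps\chi}\Gamma$ for some $t^*\in[-1,t_0]$. In particular, $s_r/\nu$ is bounded away from $0$ and $\infty$.
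\end{prop}

\begin{proof}
Let $\eta(t):=-\log(1-2e^{-t/3})$ and $\psi(t):=\exp(-\frac14\max(t,t_0-\zeta))$. Fix $\beta>0$ with $1+2\beta<e^{\zeta/4}$. Choose $t_0\ge10$ so large that $\psi\le\min(\eps,\kappa/2)$ everywhere and $\eta(t)\le\beta e^{-t/4}$ for $t\ge t_0$. Apply Lemma \ref{lem:el}, item 2, with $x=\nu e^t$ and $y=\nu e^{2t/3}$. By \eqref{eq:FG}, for $t>t_0$,
\begin{equation}\label{eq:super}
G^n(t)\le e^{\chi\eta(t)}\,\tE[G^{n-1}(t-\eta(t)-\xi)]+e^{-\chi t/5}.
\end{equation}
Define
\[
\Gamma_0:=\max\Bigl(\frac1{20},\ e^{\eps\chi}\sup_{n<\infty}\sup_{t\le t_0}G^n(t)\Bigr)<\infty,\qquad\overline G:=\Gamma_0e^{-\chi\psi}.
\]
We prove by induction on $n$ that $G^n\le\overline G$. This holds on $(-\infty,t_0]$ by the choice of $\Gamma_0$, and $G^0$ vanishes on $(0,\infty)$.

Let $n\ge1$ and $t>t_0$. Put $\theta:=\chi e^{-t/4}$ and $u:=\chi\psi(t-\zeta)=e^{\zeta/4}\theta\le\kappa\chi/2$. As $\psi$ is nonincreasing, \eqref{eq:tilt} gives, for $r$ large,
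\[
\tE\bigl[e^{-\chi\psi(t-\eta(t)-\xi)}\bigr]\le e^{-u}+e^{-\kappa\chi}(1-e^{-u})\le e^{-u}\bigl(1+ue^{-\kappa\chi/2}\bigr)\le e^{-(1+2\beta)\theta}.
\]
So \eqref{eq:super} yields $G^n(t)\le\overline G(t)e^{-\beta\theta}+e^{-\chi t/5}$. Since $t\ge10$, we have, for $r$ large,
\[
\overline G(t)(1-e^{-\beta\theta})\ge\frac{e^{-\chi}}{40}\min(1,\beta\theta)\ge\frac{e^{-\chi-t/4}}{40}\ge e^{-\chi t/5}.
\]
This completes the induction. Letting $n\to\infty$ gives $\Gamma\le\Gamma_0$.

Integrating the bound $\PP(Z\ge\nu x)\le\min(1,\Gamma x^{-\chi})$, we get $1=\E[(Z/\nu)^{0.9\chi}]\le10\,\Gamma^{0.9}$. Hence $\Gamma>1/20$, and $\Gamma_0$ equals the second term in its definition. By Lemma \ref{lem:el}, item 1, $F^n(t)\le2F(t-\eps)$. Therefore $\Gamma\le2e^{2\eps\chi}\sup_{t\le t_0}G(t)$, which provides $t^*\le t_0$. Finally, $G(t^*)\le e^{\chi t^*}$ forces $t^*\ge-1$ and $\Gamma^{1/\chi}\le e^{t_0+1}$.
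\end{proof}

\begin{prop}[Lower bound]\label{prop:low}
For $\eps\in(0,1/4)$, there is $t_1$ such that, for $r$ large, $G(t)\ge\frac12e^{-4\eps\chi}\Gamma$ for all $t\ge t_1$.
\end{prop}

\begin{proof}
\emph{A bounded window} --- Let $t_1\ge t_0+1/\tau$ and $t\in[t_1,t_1+2/\tau]$. Put $k:=\lfloor\tau(t-t^*)\rfloor$ and $w:=e^{(t-t^*)/k}$. Then $\tau\log w=1+u$ with $0\le u\le1/k$. Following one line of length $k$ gives $F(t)\ge e^{-kH(rw)}F(t^*)$. Since $\chi\sim e\tau H(r)$, uniformly in the window,
\[
\frac1\chi\log\frac{G(t)}{G(t^*)}\ge k\Bigl(\log w-\frac{w^\tau}{e\tau}\Bigr)-o(1)=\frac k\tau(1+u-e^u)-o(1)\ge-\frac1{\tau k}-o(1).
\]
Fix $t_1$ large enough that $k>2/(\tau\eps)$. Then $G\ge\Gamma':=e^{-4\eps\chi}\Gamma$ on the window, for $r$ large.

\emph{Propagation} --- Let $Y_1,\dots,Y_r$ be the terms of \eqref{eq:rec} for $n=\infty$. Then
\[
\PP(Z\ge x)\ge r\PP(Y_1\ge x)\,\PP(Y_1<x)^{r-1}\ge r\PP(Y_1\ge x)\,\PP(Z<x).
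\]
By \eqref{eq:FG}, this reads
\[
G(t)\ge(1-F(t))\,\tE[G(t-\xi)].
\]
Let $\underline G(t):=\frac12\Gamma'(1+e^{-t})\ind_{t\ge t_1}$, so that $\underline G\le G$ on $(-\infty,t_1+2/\tau]$. For $t>t_1+2/\tau$, \eqref{eq:tilt} gives
\begin{align*}
\tE[(1+e^{\xi-t});\xi\le t-t_1]&\ge1-e^{t_1-t}\,\tE[e^\xi;\xi>2/\tau]+e^{\zeta-t}\,\tP(\zeta\le\xi\le2/\tau)\\
&=1+(e^\zeta-o(1))e^{-t},
\end{align*}
where $o(1)$ does not depend on $t$. Also $F(t)=o(1)e^{-t}$ uniformly on this range, by \eqref{eq:FG}. Since $e^\zeta>1$, for $r$ large and $t>t_1+2/\tau$,
\[
\underline G(t)\le(1-F(t))\,\tE[\underline G(t-\xi)].
\]
Hence $D:=(\underline G-G)_+$ is bounded, vanishes on $(-\infty,t_1+2/\tau]$, and satisfies $D(t)\le\tE[D(t-\xi)]$ for all $t$. Iterating, $D(t)\le\tE[D(t-\xi_1-\dots-\xi_j)]$, where the $\xi_i$ are independent copies of $\xi$. Their mean is positive, so the right side tends to $0$ as $j\to\infty$. Thus $G\ge\underline G$.
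\end{proof}

If $x_r\gg s_r$, then $t:=\log(x_r/\nu)\to\infty$. So $\log G(t)=\log\Gamma+o(\chi)$, which is item 1. \qed

\subsection{Proof of Theorem \ref{th:second}, items 2 and 3 (critical scale)}

\emph{Item 2} --- Let $m:=\lceil\tau\rceil-1$ and $\max(m,\tau/2)<\tau'<\tau$. By Lemma \ref{lem:el}, items 4 and 1,
\[
-\log\PP\bigl(Z\ge\tfrac12b_m(r^{\tau'})\bigr)\le r^{\tau'+o(1)}\ll\chi .
\]
Hence $s_r\ge(\frac12-o(1))\,r^{\gamma-m(\tau-\tau')/\tau}$.

Conversely, for $r^{\tau/2}\le p\le0.9\chi$, \eqref{eq:mu} gives $\mu(p)^{1/p}\le r^{1/p}\|A\|_{0.9\chi}\to0.9^{1/\tau}<1$. By Lemma \ref{lem:el}, item 3, $\|Z\|_p\le C\|Z\|_{p/2}$ on this range. Inequality \eqref{eq:crude} applies with the exponent $\tau'$ in place of $\tau$. For small $u$, it gives $\|Z\|_{ur^{\tau'}}\le2r^{\gamma'}$, where $\gamma'$ is the value of $\gamma$ at $\tau'$. It takes $(\tau-\tau'+o(1))\log_2r$ halvings to go from $0.9\chi$ to $ur^{\tau'}$. Hence
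\[
\log\nu\le\bigl(\gamma'+(\tau-\tau')\log_2C+o(1)\bigr)\log r .
\]
Let $\tau'\to\tau$, and recall that $s_r$ and $\nu$ have the same order.

\emph{Item 3} --- The ratio $s_r/r^\gamma$ is bounded above by Propositions \ref{prop:up} and \ref{prop:sharp}, the latter with $M=1$ and $\eps=0.05$. It is bounded away from $0$ because $I^\infty(1)<\infty$. Let $a_*$ be one of its limit points. By Theorem \ref{th:main}, along the corresponding subsequence,
\[
\frac1\chi\log\Bigl[\Bigl(\frac{ar^\gamma}{s_r}\Bigr)^\chi\PP(Z\ge ar^\gamma)\Bigr]\longrightarrow\log a-\log a_*-\frac{I^\infty(a)}{\chi_0}\qquad(a>0).
\]
The limit is nonpositive, by the definition of $s_r$. It is at least $-4\eps$ for all large $a$, by Proposition \ref{prop:low}. So the supremum and the limit defining $K$ both equal $\chi_0\log a_*$. This identifies $a_*$.

It suffices to check \eqref{eq:unif} along sequences $y_r$ that converge in $[1,\infty]$. For a finite limit, use Theorem \ref{th:main}, item 2, and $\chi\sim\chi_0r^\tau$. For an infinite limit, use item 1 of the present theorem, together with $\chi\log(s_r/r^\gamma)=Kr^\tau+o(r^\tau)$. \qed

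\subsection{Proof of Corollary \ref{cor:conj}, and two examples}\label{sec:cor}

For $\alpha>\gamma$ we have $r^\alpha\gg s_r$. So Theorem \ref{th:second} gives, for $a\ge\eps$,
\[
H(r)^{-1}\log\PP(Z\ge ar^\alpha\mid Z\ge\eps r^\alpha)\longrightarrow-e\tau\log(a/\eps).
\]
The limit is continuous and strictly decreasing in $a$. The large deviation principle follows by the usual argument \cite[Appendix A]{KLP}. Formula \eqref{eq:exp} follows from \eqref{eq:unif}. \qed

\medskip
Let $\tau=1$. If $W$ has the gamma law with shape and rate $c$, Stirling's formula gives $\log\mu(p)=p\log(p/(cer))+O(\log r)$ for $p$ of order $r$. So $\chi(r)=cer+O(\log r)$, and \eqref{eq:conj} holds with $K(a)=K-ce\log a$.

Now suppose that $H(w)=cw(1+(\log w)^{-1/2})$ for large $w$. Put $c_r:=c(1+(2\log r)^{-1/2})$, so that $H(w)\ge c_rw-C$ for $w\le r^2$. For $p$ of order $r$, this gives $\E[W^p]\le C\sqrt p\,(p/(ec_r))^p+1$. Hence $\mu(p)<1$ at $p=ec_rr-\log^2r$, and $\chi(r)$ exceeds this value. Thus $(\chi(r)-cer)(\log r)/r\to\infty$, and \eqref{eq:conj} fails for every finite $K(a)$.

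\section{Lognormal-type tails}\label{sec:slow}

We prove Theorem \ref{th:slow}. Write $L^n:=L^n_r$, with $L^0:=\infty$. We have $L^n(x)\ge H(r)$. Multiplying $w_1$ by a fixed $R\ge1$ shows that, uniformly in $x$ and $n\ge1$,
\begin{equation}\label{eq:sv}
L^n(Rx)\le(1+o(1))L^n(x).
\end{equation}

\emph{Lower bound} --- Following a single line and using Lemma \ref{lem:el}, item 1, we get $\PP(Z^n\ge x)\ge\frac12e^{-L^n(2x)}$. Conclude with \eqref{eq:sv}.

\emph{Upper bound} --- Fix $\theta\in(1/2,1)$. We prove by induction on $n<\infty$ that, for $r$ large,
\begin{equation}\label{eq:ind}
\PP(Z^n\ge x)\le x^{-2}e^{-\theta L^n(x)}\qquad(x\ge x_0).
\end{equation}
This is enough. Indeed $L^n\ge L^\infty$, so the bound passes to $\PP(Z>x)$, and \eqref{eq:sv} together with the arbitrariness of $x_0$ then handles $\PP(Z\ge x)$.

The case $n=0$ is trivial. Assume \eqref{eq:ind} at height $n-1$. Put $\eps:=(x_0-1)/2$ and fix $R\ge\max(3x_0/\eps,(8x_0/\eps)^2)$. Since $\PP(H(W)>t)\le e^{-t}$, the assumptions on $H$ give $\E[W^2e^{\theta H(x_0RW)}]<\infty$.

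Let $x\ge x_0$ and, on $\{A>0\}$, let $z:=x/(RA)$. We claim that
\[
L^n(x)\le H(x_0RW)+L^{n-1}(z)\ind_{z\ge x_0}.
\]
If $z<x_0$, use the single factor $x_0RA$. If $z\ge x_0$ and $RA\ge1$, add the factor $RA$ to a family admissible for $L^{n-1}(z)$. If $RA<1$, then $z>x$ and $L^n(x)\le L^{n-1}(z)$.

The induction hypothesis gives $\PP(Z^{n-1}\ge z)\le x_0^2z^{-2}\exp(-\theta L^{n-1}(z)\ind_{z\ge x_0})$ for all $z>0$. Conditioning on $A$, we get
\begin{equation}\label{eq:one}
r\PP(AZ^{n-1}\ge x/R)\le\frac Cr\,x^{-2}e^{-\theta L^n(x)} .
\end{equation}

Suppose first that $x\le3x_0$, so that $L^n(x)\sim H(r)$. Put $X_i:=W_iZ_i^{n-1}\ind_{W_i<r/R,\,Z_i^{n-1}<x_0}$. If $Z^n\ge x$, then at least one of the following events occurs:
\begin{enumerate}
\item[(a)] some term of \eqref{eq:rec} is at least $x/R$;
\item[(b)] some $W_i$ is at least $r/R$;
\item[(c)] two of the $Z_i^{n-1}$ are at least $x_0$;
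\item[(d)] $\sum_iX_i\ge(1+\eps)r$.
\end{enumerate}
Indeed, otherwise $Z^n<1+\eps+x/R\le x_0$.

Event (a) is controlled by \eqref{eq:one}. Events (b) and (c) have probabilities at most $re^{-H(r/R)}$ and $r^2e^{-2\theta H(r)}$. For (d), let $t:=2H(r)/(\eps r)$. Potter's bound gives $H(r)w/r\le2R^{-1/2}H(w)$ for $w_0\le w\le r/R$, where $w_0$ is a constant. So $tX_1\le1+H(W_1)/2$ for $r$ large. Hence
\[
\E[e^{tX_1}]\le1+t+t^2\E[X_1^2e^{tX_1}]\le1+t+Ct^2 .
\]
Since $rt^2\to0$, event (d) has probability at most $e^{-2H(r)+o(1)}$. As $\log r\ll H(r)$, these four bounds prove \eqref{eq:ind} for $x\le3x_0$.

Now let $x>3x_0$, and assume that \eqref{eq:ind} holds at $x/3$. By Lemma \ref{lem:el}, item 2, with $y=x/3$, and by \eqref{eq:one},
\[
\PP(Z^n\ge x)\le\frac Cr\,x^{-2}e^{-\theta L^n(x)}+81x^{-4}e^{-2\theta L^n(x/3)} .
\]
By \eqref{eq:sv}, $2L^n(x/3)\ge L^n(x)+H(r)/2$ for $r$ large. So \eqref{eq:ind} holds at $x$, and therefore for all $x\ge x_0$. \qed

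\appendix
\section{A unilateral contraction principle}

The following standard estimate is a variant of the sum-contraction principle of \cite{BKLP}.

\begin{lem}\label{lem:contr}
For each $r$, let $X_1,\dots,X_d$ be independent nonnegative random variables, and let $v=v_r\to\infty$. Assume that
\[
\limsup v^{-1}\log\PP(X_i\ge x)\le-J_i(x)\qquad(x\ge0),
\]
where $J_i(x)\to\infty$ as $x\to\infty$. If $f$ is continuous on $[0,\infty)^d$ and $a'<a$, then
\[
\limsup v^{-1}\log\PP(f(X_1,\dots,X_d)\ge a)\le-\inf\Bigl\{\sum_iJ_i(x_i)\ ;\ f(x)\ge a'\Bigr\}.
\]
\end{lem}

\begin{proof}
Leaving $[0,R]^d$ has rate at least $\min_iJ_i(R)$, which is arbitrarily large. Cut $[0,R]^d$ into finitely many cubes on each of which $f$ oscillates by less than $a-a'$. If such a cube meets $\{f\ge a\}$, its lower corner $x$ satisfies $f(x)\ge a'$. The probability of that cube is at most $\prod_i\PP(X_i\ge x_i)$. Sum over the cubes.
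\end{proof}

\begin{thebibliography}{99}
\bibitem{BGT} N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{BKLP} F.~Brosset, T.~Klein, A.~Lagnoux, and P.~Petit. Large deviations at the transition for sums of Weibull-like random variables. arXiv:2007.08164.
\bibitem{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. Second edition, Springer, 1998.
\bibitem{EL} P.~Eichelsbacher and M.~L\"owe. Moderate deviations for i.i.d.\ random variables. \emph{ESAIM Probab. Stat.}, 7:209--218, 2003.
\bibitem{Gol} C.~M. Goldie. Implicit renewal theory and tails of solutions of random equations. \emph{Ann. Appl. Probab.}, 1:126--166, 1991.
\bibitem{Gui} Y.~Guivarc'h. Sur une extension de la notion de loi semi-stable. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 26:261--285, 1990.
\bibitem{HJ} J.~Hoffmann-J\o rgensen. Sums of independent Banach space valued random variables. \emph{Studia Math.}, 52:159--186, 1974.
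\bibitem{KP} J.-P. Kahane and J.~Peyri\`ere. Sur certaines martingales de Benoit Mandelbrot. \emph{Adv. Math.}, 22:131--145, 1976.
\bibitem{KLP} T.~Klein, A.~Lagnoux, and P.~Petit. Deviation results for Mandelbrot's multiplicative cascades with exponential tails. arXiv:2310.14679, 2023.
\bibitem{Lat} R.~Lata\l a. Estimation of moments of sums of independent real random variables. \emph{Ann. Probab.}, 25:1502--1513, 1997.
\bibitem{LRR} Q.~Liu, E.~Rio, and A.~Rouault. Limit theorems for multiplicative processes. \emph{J. Theoret. Probab.}, 16:971--1014, 2003.
\bibitem{LR} Q.~Liu and A.~Rouault. Limit theorems for Mandelbrot's multiplicative cascades. \emph{Ann. Appl. Probab.}, 10:218--239, 2000.
\bibitem{Man} B.~B. Mandelbrot. Intermittent turbulence in self-similar cascades: divergence of high moments and dimension of the carrier. \emph{J. Fluid Mech.}, 62:331--358, 1974.
\bibitem{Nag} A.~V. Nagaev. Integral limit theorems taking large deviations into account when Cram\'er's condition does not hold, I and II. \emph{Theory Probab. Appl.}, 14, 1969.
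\end{thebibliography}

\end{document}
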